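\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Em}{\e_\mu}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator\cov{cov}
\DeclareMathOperator\Leb{Leb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Robust square-root bounds by expanding a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robust bounds on multivariate tail probabilities are obtained by maximizing an expectation over an $L^2$-neighborhood of a reference model, subject to moment constraints. Engelke and Ivanovs bounded the optimal value by an explicit square-root expression and characterized when this bound is exact. We give a short proof of their theorem in full generality. The bound and the necessity of the exactness condition come from the expansion of one square, and sufficiency is a substitution. Neither duality nor the existence of a maximizer is used. The same computation gives an explicit correction to the bound when it is not exact, and an example for Pickands' function shows that the constant in this correction is best possible.
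\end{abstract}

\subjclass[2020]{Primary 60G70, 62G32, 62G35}
\keywords{Model misspecification, robust bounds, moment constraints, Pickands' function}

\maketitle

\section{Introduction}

A fitted model is rarely the true one, and confidence intervals computed within a parametric family do not reflect this. One remedy is to report the worst value of the quantity of interest over all models close to the fitted one. For a reference model $\p$ and a random vector $(X,\bs Y^\top)=(X,Y_1,\ldots,Y_{d-1})$, Engelke and Ivanovs~\cite{EI} study
\begin{equation}\label{eq:problem}
V_\mu(\delta)=\sup_{\p'}\{\e'X: D_\mu(\p',\p)\leq\delta,\ \e'\bs Y=\e\bs Y\},\qquad\delta>0.
\end{equation}
Here $\e'$ is the expectation under $\p'$, and $D_\mu$ is the squared $L^2_\mu$-distance between densities with respect to a dominating probability measure~$\mu$. Their motivation comes from multivariate extremes, where $\bs Y$ follows the spectral distribution, $\e X$ determines the asymptotics of a tail probability, and the moment constraints keep the margins standardized.

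The main theorem of that paper, \cite[Thm.\ 2]{EI}, states that
\begin{equation}\label{eq:sqrt}
V_\mu(\delta)\leq \e X+\sqrt{\delta\,\frac{\det\{\Sigma_\mu(X,\bs Y)\}}{\det\{\Sigma_\mu(\bs Y)\}}},
\end{equation}
where $\Sigma_\mu$ denotes a covariance matrix under $\mu$, and that equality holds if and only if a certain explicit function is non-negative. The original proof starts from a description of the maximizers of~\eqref{eq:problem}, derived from strong duality in an infinite-dimensional space, and then solves for the Lagrange multipliers. In this note we prove the theorem, under the same assumptions, by a direct computation; see Theorem~\ref{thm:main}.

Square-root bounds have a long history, and most of our ingredients are known. The idea of replacing $X$ by its residual after projection on the constraints underlies the good-deal price bounds of Cochrane and Sa\'a-Requejo~\cite{CS}. The same residual appears in~\cite{EI}, where its link to control variates is pointed out. For $\mu=\p$ and no moment constraints, inequality~\eqref{eq:sqrt} is derived from the dual problem in~\cite[Thm.\ 8.2]{KSW}. The shortest argument known to us, and the closest to ours, is that of Duchi and Namkoong~\cite[Sec.\ 2.1]{DN}. They treat an empirical measure $\mu=\p$ without moment constraints by the Cauchy--Schwarz inequality and its equality case; see also De Bock~\cite{DB} for general finite spaces.

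Combined with the projection, the Cauchy--Schwarz argument gives~\eqref{eq:sqrt} and identifies the only density that can attain the bound. It leaves open the possibility that the supremum equals the bound without being attained. On a general space this takes a further step, such as weak compactness of the feasible set or convergence of maximizing sequences. Our simplification is to keep the square that is discarded in the usual proof of the Cauchy--Schwarz inequality, and to bound it from below using the non-negativity of densities. One line then replaces the inequality, its equality case and the attainment step, and it yields a bound stronger than~\eqref{eq:sqrt}.

Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:bounds} contains the theorem and its complete proof. The remaining material is not needed for the proof. In Section~\ref{sec:pickands} we test the stronger bound on Pickands' function, and in the Appendix we give an example where the theorem applies although Lagrange multipliers do not exist.

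\section{Preliminaries and notation}\label{sec:setup}

Let $\p\ll\mu$ be probability measures on an arbitrary measurable space, and put $L=\D\p/\D\mu$. If $\p'$ has $\mu$-density $L'$ then $D_\mu(\p',\p)=\Em(L'-L)^2$, and if it has none then $D_\mu(\p',\p)=\infty$. Hence $V_\mu(\delta)$ is the supremum of $\Em(L'X)$ over all measurable $L'$ that satisfy
\begin{equation}\label{eq:constraints}
\Em(L'-L)=0,\qquad \Em\{(L'-L)\bs Y\}=\bs 0,\qquad \Em(L'-L)^2\leq\delta
\end{equation}
and $L'\geq 0$ $\mu$-a.s. We call such $L'$ \emph{feasible}; $L$ itself is an example.

As in~\cite{EI}, we assume that $\Em X^2,\Em Y_i^2,\Em L^2<\infty$ and that $\Sigma_\mu(X,\bs Y)$ is invertible. Then all the expectations below are finite. The matrix $\Sigma_\mu(X,\bs Y)$ is positive definite, hence so is its block $\Sigma_\mu(\bs Y)$, and we may define
\begin{align*}
U&=X-\Em X-\cov_\mu(X,\bs Y)\Sigma_\mu(\bs Y)^{-1}(\bs Y-\Em\bs Y),\\
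\sigma&=\sqrt{\det\{\Sigma_\mu(X,\bs Y)\}/\det\{\Sigma_\mu(\bs Y)\}}>0,
\end{align*}
where $\cov_\mu(X,\bs Y)$ is a row vector. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\section{The square-root bounds}\label{sec:bounds}

The first assertion of the following result is \cite[Thm.\ 2]{EI}. The second is the refinement that the proof delivers.

\begin{theorem}\label{thm:main}
For every $\delta>0$ we have $V_\mu(\delta)\leq\e X+\sigma\sqrt\delta$, with equality if and only if
\begin{equation}\label{eq:condition}
U+\frac{\sigma}{\sqrt\delta}\,L\geq 0\qquad\mu\text{-a.s.}
\end{equation}
Moreover, with $a=\sqrt\delta/\sigma$ and $\hat L=L+aU$,
\begin{equation}\label{eq:refined}
V_\mu(\delta)\leq\e X+\sigma\sqrt\delta-\frac{1}{2a}\,\Em(\hat L_-)^2.
\end{equation}
\end{theorem}

\begin{proof}
By its definition, $U$ is centered and uncorrelated with $\bs Y$ under~$\mu$. The passage from $(X,\bs Y)$ to $(U,\bs Y)$ is an affine map of determinant one, so that
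\[\det\{\Sigma_\mu(X,\bs Y)\}=\det\{\Sigma_\mu(U,\bs Y)\}=\Em U^2\cdot\det\{\Sigma_\mu(\bs Y)\}.\]
Thus $\Em U^2=\sigma^2$ and $\Em(aU)^2=\delta$, and $\hat L$ satisfies~\eqref{eq:constraints}. Since $X-U$ is an affine function of $\bs Y$, every $L'$ satisfying~\eqref{eq:constraints} has
\begin{equation}\label{eq:gain}
\Em(L'X)-\e X=\Em\{(L'-L)U\}.
\end{equation}

Let $L'$ be feasible. Then $L'\geq0$ gives $\hat L_-\leq|L'-\hat L|$. Expanding the square and using~\eqref{eq:gain}, we get
\begin{equation}\label{eq:square}
\Em(\hat L_-)^2\leq\Em\{(L'-L)-aU\}^2\leq 2\delta-2a\{\Em(L'X)-\e X\}.
\end{equation}
As $\delta/a=\sigma\sqrt\delta$, taking the supremum over $L'$ proves~\eqref{eq:refined}.

Condition~\eqref{eq:condition} says that $\hat L\geq0$ $\mu$-a.s. If it fails, then $V_\mu(\delta)<\e X+\sigma\sqrt\delta$ by~\eqref{eq:refined}. If it holds, then $\hat L$ is feasible, and $\Em(\hat LX)=\e X+a\sigma^2=\e X+\sigma\sqrt\delta$ by~\eqref{eq:gain}.
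\end{proof}

The lower bound of \cite[Cor.\ 1]{EI} follows, with the same refinement.

\begin{corollary}
For every $\delta>0$ and $a=\sqrt\delta/\sigma$,
\[\inf_{\p'}\{\e'X: D_\mu(\p',\p)\leq\delta,\ \e'\bs Y=\e\bs Y\}\geq\e X-\sigma\sqrt\delta+\frac1{2a}\,\Em\{(L-aU)_-\}^2.\]
The infimum equals $\e X-\sigma\sqrt\delta$ if and only if $U-\sigma L/\sqrt\delta\leq0$ $\mu$-a.s.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $-X$, which changes the sign of $U$ and preserves~$\sigma$.
\end{proof}

\begin{remark}
The function $\hat L$ is the pseudo-density of~\cite{EI}, that is, the maximizer when the sign constraint is dropped. In the language of duality, the right-hand side of~\eqref{eq:refined} is the Lagrange dual function of~\eqref{eq:problem}, evaluated at the multipliers of this relaxed problem. So~\eqref{eq:refined} can be read as an instance of weak duality. The point is that this one explicit choice already decides whether the square-root bound is exact, and the optimal multipliers are never needed.
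\end{remark}

\section{An example for Pickands' dependence function}\label{sec:pickands}

A bivariate spectral distribution is the law of some $Y\in[0,1]$ with $\e Y=1/2$, and its Pickands' function is $A(z)=2\e\max\{(1-z)Y,z(1-Y)\}$. We take $Y$ uniform, $\mu=\p$ and $z=1/2$, so that $L=1$ and $X=\max(Y,1-Y)$ is uniform on $[1/2,1]$. By symmetry $\cov(X,Y)=0$, whence $U=X-3/4$ and $\sigma^2=1/48$. In terms of $s=\sqrt{3\delta}$ we have
\[\e X+\sigma\sqrt\delta=\frac34+\frac s{12},\qquad a=4s,\qquad \hat L=1+s(4X-3).\]
Since $4X-3$ is uniform on $[-1,1]$, the square-root bound is exact precisely for $s\leq1$. For $s>1$ we claim that
\begin{equation}\label{eq:sandwich}
\frac{(s-1)^3}{48s^2}\leq \e X+\sigma\sqrt\delta-V_\p(\delta)\leq\frac{(s-1)^3}{12(s^2+3)}.
\end{equation}
The left inequality is~\eqref{eq:refined}, because
\[\e(\hat L_-)^2=\frac12\int_{1/s}^1(sw-1)^2\,\D w=\frac{(s-1)^3}{6s}.\]
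For the right one, let $p=4/(s^2+3)<1$ and $W=2(1-X)$, which is uniform on $[0,1]$. The density $L'=(2/p)(1-W/p)_+$ is invariant under $Y\mapsto1-Y$, so it preserves the mean of $Y$, and $\e L'^2=4/(3p)=1+\delta$. It is therefore feasible. Its value is $\e(L'X)=1-p/6$, and subtracting this from $3/4+s/12$ gives the right-hand side of~\eqref{eq:sandwich}.

The ratio of the two bounds in~\eqref{eq:sandwich} tends to~$1$ as $s\downarrow1$. Hence the factor $1/2$ in~\eqref{eq:refined} cannot be replaced by any larger constant.

\appendix
\section{A problem without Lagrange multipliers}

According to the description of maximizers in \cite[Thm.\ 1]{EI}, a maximizer $L^*$ either satisfies $\Em(L^*-L)^2=\delta$, or is concentrated on the set where $X+\bs c^\top\bs Y$ equals its $\mu$-essential supremum, for some $\bs c\in\R^{d-1}$. This dichotomy needs an additional hypothesis, so a proof of Theorem~\ref{thm:main} in full generality cannot rely on it.

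On $[0,1]$, let $\p$ be the unit mass at~$0$, let $\mu=(\p+\Leb)/2$, and put $Y(\omega)=\omega$ and $X(\omega)=\sqrt\omega$. The assumptions of Section~\ref{sec:setup} hold, since $X$, $Y$ and $L$ are bounded and $1,\omega,\sqrt\omega$ are linearly independent in~$L^2_\mu$. The constraint $\e'Y=0$ forces $\p'=\p$, so $L^*=L$ is the maximizer for every $\delta>0$. The first alternative fails because $\Em(L^*-L)^2=0$. The second fails because, for each $c\in\R$, the function $\sqrt\omega+c\omega$ vanishes at~$0$, where $L^*$ is concentrated, and is positive for all small $\omega>0$.

The example relies on $\e Y$ being an end point of the $\mu$-support of~$Y$. The proof in Section~\ref{sec:bounds} is unaffected by such degeneracy.

\end{document}
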